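\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,tikz,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Ell}{\mathcal{E}ll}
\newcommand{\rEll}{\widetilde{\mathcal{E}ll}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Sp}{\mathrm{Sp}}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title[Elliptic cohomology, stable types, and GKM manifolds]{Equivariant elliptic cohomology, rational stable homotopy types, and GKM manifolds}
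\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Scherotzke and Sibilla showed that the equivariant elliptic cohomology of a smooth proper toric variety, as a coherent sheaf, determines the isotropy groups of the one-dimensional orbits. They asked whether this holds for all GKM manifolds. We determine exactly what the sheaf remembers in the toric case: it is a complete invariant of the rational equivariant stable homotopy type. In particular it determines the isotropy groups of the orbits of every dimension. We then answer their question. For effective GKM actions of a torus of rank $n\geq 2$ in real dimension $2m$, reconstruction is possible if $m=n$. It fails for every $m>n$, even among smooth projective varieties.
\end{abstract}

\maketitle

\section{Introduction}
Let $E$ be a complex elliptic curve and $T$ a torus of rank $n$. Grojnowski's equivariant elliptic cohomology \cite{Gro} attaches to a $T$-space $X$ a coherent sheaf of algebras $\Ell_T(X)$ on an abelian variety $\cM_T\cong E^n$. Algebro-geometric constructions of this theory have since been given in \cite{ST} and \cite{BK}. The equivariant cohomology and K-theory of a smooth proper toric variety are free modules, so only their rank survives when the product is forgotten. Scherotzke and Sibilla \cite{SS} discovered that $\Ell_T(X)$ behaves differently. Their main theorem recovers, from the underlying coherent sheaf alone, the number of one-dimensional orbits and their isotropy groups.

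This article has two aims.
\begin{itemize}
\item We replace this partial reconstruction by a necessary and sufficient condition for two toric varieties to have isomorphic elliptic cohomology (Theorem \ref{A}).
\item We find the exact range of dimensions in which the theorem of \cite{SS} extends to GKM manifolds (Theorem \ref{B}).
\end{itemize}
All morphisms between elliptic cohomology sheaves below are morphisms of coherent sheaves, and need not respect products.

\subsection{Equivariant elliptic cohomology as a complete invariant}
As in \cite{SS}, a toric variety is \emph{good} if it is smooth and all maximal cones of its fan have dimension $n$. Every smooth proper toric variety is good. For a closed subgroup $H\subset T$, let
$$U_H(X)\subset U(X):=\bQ^{X^T}$$
be the space of functions on the fixed points that are constant on each connected component of $X^H$. Let $K\subset T$ be the maximal compact subgroup.

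\begin{mainthm}[Theorem \ref{classification}]\label{A}
For good toric varieties $X$ and $Y$ with torus $T$, the following are equivalent.
\begin{enumerate}
\item The coherent sheaves $\Ell_T(X)$ and $\Ell_T(Y)$ are isomorphic.
\item There is a linear isomorphism $U(X)\to U(Y)$ carrying $U_H(X)$ onto $U_H(Y)$ for every subtorus $H\subset T$.
\item The suspension spectra $\Sigma^\infty X_+$ and $\Sigma^\infty Y_+$ are equivalent as rational $K$-spectra.
\end{enumerate}
If both fans have convex support, for instance if $X$ and $Y$ are proper, it suffices in $(2)$ to consider subtori of codimension one.
\end{mainthm}

Thus one coherent sheaf, for one elliptic curve, determines the value on $X$ of every cohomology theory represented by a rational $K$-spectrum. It determines the Betti numbers of all fixed loci and, for proper $X$, the number of orbits of any dimension with any given isotropy group (Corollary \ref{orbits}). The orbits of dimension at most one give back \cite[Theorem A]{SS}.

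For toric surfaces a converse to that theorem is given in \cite[Proposition 3.9]{SS}, where it is expected to fail in general. Example \ref{cube} confirms this: the sheaf also sees incidence relations among the orbits. In the other direction, Theorem \ref{A} produces distinct toric crepant resolutions of a quotient singularity with isomorphic elliptic cohomology (Proposition \ref{crepant}). This settles a question raised in \cite[Remark 5.4]{SS}.

The idea of studying maps $\Ell_T(X)\to\cO_{\cM_T}$ is taken from \cite{SS}, where they are counted by a \v{C}ech calculation. We determine them using Thom classes at the fixed points. This needs no fan, and it leads to a description of all morphisms between the elliptic cohomology sheaves of good toric varieties (Theorem \ref{hom}).

\subsection{Equivariant elliptic cohomology and GKM manifolds}
Question 1.3 of \cite{SS} asks whether the number of one-dimensional orbits of a GKM manifold, and their isotropy groups, can be recovered from $\Ell_T(X)$. We refer to the closures of these orbits as \emph{edges}. An effective GKM manifold has dimension $2m$ with $m\geq n$, and $n=1$ forces $m=1$. So the first two parts of the next theorem cover all possible dimensions.

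\begin{mainthm}[Proposition \ref{positive}, Theorem \ref{negative}, Example \ref{spheres}]\label{B}
\leavevmode
\begin{enumerate}
\item Let $X$ be an effective GKM manifold of dimension $2n$, and let $Y$ be any GKM manifold with $\Ell_T(X)\cong\Ell_T(Y)$. Then there is a bijection between their edges that preserves isotropy groups.
\item For all $m>n\geq2$ there are smooth projective varieties $X$ and $Y$ of complex dimension $m$, with effective algebraic GKM actions of $T$, such that $\Ell_T(X)\cong\Ell_T(Y)$ and no such bijection exists.
\item For all $n\geq2$ there are effective GKM manifolds with isomorphic elliptic cohomology and different numbers of edges.
\end{enumerate}
\end{mainthm}

Part (3) follows quickly from a known fact: the Thom sheaf of a representation depends only on the sum of the squares of its weights. This fact underlies Ando's work on the sigma orientation \cite{Ando}. The examples it gives are spheres. For part (2) we transplant such a coincidence into projective geometry. We construct two threefolds linked by a blow-up, a flop and a blow-down, in which every exceptional locus is an equivariant retract.

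Two restricted forms of the question are not settled here. The varieties in part (2) have the same total number of edges, and all our counterexamples have some disconnected stabilizers.

\begin{question}
Does $\Ell_T(X)$ determine the total number of edges among projective GKM varieties? Does it determine their isotropy groups among GKM manifolds in which every point has connected stabilizer?
\end{question}

\section{Preliminaries}
\subsection{Equivariant elliptic cohomology}
Let $T$ be a complex algebraic torus with character lattice $M$ and Lie algebra $\mathfrak t$. We identify closed subgroups of $K$ with their Zariski closures in $T$. All topological constructions use only the action of $K$. A \emph{$T$-manifold} is a smooth $K$-manifold with the equivariant homotopy type of a finite $K$-CW complex.

For a closed subgroup $H$ with character group $\widehat H$, put
$$\cM_H=\Hom(\widehat H,E)\subset\cM_T=\Hom(M,E),\qquad \cO=\cO_{\cM_T}.$$
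For $\alpha\in\cM_T$, let $T(\alpha)$ be the smallest closed subgroup $H$ with $\alpha\in\cM_H$. Its character group is $M/\ker\alpha$.

We use two properties of Grojnowski's construction; see \cite{Gro}, \cite{Rosu} and \cite[Sections 2--3]{Gan}. First, $\Ell_T$ is the even part of a $2$-periodic cohomology theory on finite $K$-CW pairs, with values in coherent sheaves on $\cM_T$, and $\Ell_T(\mathrm{pt})=\cO$. In particular, if a subcomplex $A\subset X$ is an equivariant retract, then
\begin{equation}\label{retract}
\Ell_T(X)\cong\Ell_T(A)\oplus\rEll_T(X/A),
\end{equation}
where $\rEll_T$ is the reduced theory. The same splitting holds for the reduced theory of pointed spaces. Second, the analytic stalks are given, naturally in $X$, by
\begin{equation}\label{stalk}
\Ell_T(X)^{an}_\alpha\cong H_T^{even}(X^{T(\alpha)};\bC)\otimes_{\bC[\mathfrak t]}\cO^{an}_{\mathfrak t,0}.
\end{equation}
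Here a neighbourhood of $0\in\mathfrak t$ is identified with a neighbourhood of $\alpha$ by $\xi\mapsto\alpha+\exp\xi$.

A character $\lambda$ defines a homomorphism $\lambda:\cM_T\to E$, and we put $\cL_\lambda=\lambda^*\cO_E(-[0])$. For $\lambda\neq0$ this is the ideal sheaf of the divisor $D_\lambda=\lambda^{-1}(0)$. We write $\bP_\lambda$ for $\bP^1$ with $T$ acting through $\lambda$, and $S^W$ for the one-point compactification of a representation $W$. The next lemma is standard.

\begin{lemma}\label{thom}
Let $W$ be a representation with nonzero weights $\lambda_1,\ldots,\lambda_k$.
\begin{enumerate}
\item Restriction to the origin identifies $\rEll_T(S^W)$ with the ideal sheaf $\cO(-\sum_iD_{\lambda_i})\cong\bigotimes_i\cL_{\lambda_i}$.
\item $\Ell_T(\prod_i\bP_{\lambda_i})\cong\bigotimes_i(\cO\oplus\cL_{\lambda_i})$.
\item The isomorphism class of $\bigotimes_i\cL_{\lambda_i}$ depends only on the quadratic form $\sum_i\lambda_i^2$.
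\end{enumerate}
\end{lemma}
\begin{proof}
The weights of $W^{T(\alpha)}$ are the $\lambda_i$ with $\alpha\in D_{\lambda_i}$. Their product is the Euler class of $W^{T(\alpha)}$, and it is also a local equation of $\sum D_{\lambda_i}$ at $\alpha$. So (1) follows from \eqref{stalk} and the Thom isomorphism.

A pointed space $A$ is a retract of $A\wedge(\bP_\lambda)_+$, with quotient $A\wedge S^\lambda$. Splitting off one factor at a time, we write $\Ell_T(\prod\bP_{\lambda_i})$ as the sum over $I\subset\{1,\ldots,k\}$ of the sheaves $\rEll_T(S^{\oplus_{i\in I}\lambda_i})$. This gives (2).

By the theorem of the cube \cite[Section 6]{Mum} and the symmetry of $\cO_E(-[0])$, the map $\lambda\mapsto[\cL_\lambda]\in\mathrm{Pic}(\cM_T)$ is quadratic. Explicitly, if $(x_j)$ is a basis of $M$ and $\lambda=\sum k_jx_j$, then
$$[\cL_\lambda]=\sum_jk_j^2[\cL_{x_j}]+\sum_{j<l}k_jk_l\big([\cL_{x_j+x_l}]-[\cL_{x_j}]-[\cL_{x_l}]\big).$$
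This proves (3).
\end{proof}

\subsection{Fixed points}
Let $X$ be a $T$-manifold with finitely many fixed points. Define $U(X)$ and $U_H(X)$ as in the Introduction, so that $U_H(X)$ is the image of $H^0(X^H;\bQ)\to H^0(X^T;\bQ)$. Restriction to $X^T$ gives a morphism
$$r_X:\Ell_T(X)\to U(X)\otimes\cO,$$
with components $r_v$ for $v\in X^T$. The weights of the tangent space $T_vX$ are nonzero and defined up to sign. Let $D_v$ be the sum of the corresponding divisors $D_\lambda$.

\begin{lemma}\label{fixed}
\leavevmode
\begin{enumerate}
\item The map $r_X$ is an isomorphism on a dense open subset of $\cM_T$.
\item For $v\in X^T$ there is a map $\iota_v:\cO(-D_v)\to\Ell_T(X)$ such that $r_v\iota_v$ is the inclusion $\cO(-D_v)\subset\cO$, and $r_w\iota_v=0$ for $w\neq v$.
\item Let $H$ be a subtorus or the kernel of a character. There is a point $\alpha$ with $T(\alpha)=H$. At any such point, the map induced by $r_X$ on fibres has image $U_H(X)\otimes\bC$.
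\end{enumerate}
\end{lemma}
\begin{proof}
There are finitely many isotropy groups, so $X^{T(\alpha)}=X^T$ for $\alpha$ in a dense open set. Hence (1) follows from \eqref{stalk}. For (2), collapse the complement of a small invariant ball around $v$ to get a map $X\to S^{T_vX}$, and apply Lemma \ref{thom}(1).

In (3) the group $\widehat H$ is finitely generated with cyclic torsion, so it embeds in $E$. The composite $M\to\widehat H\to E$ is the required point. By \eqref{stalk}, the map on fibres restricts a class in $H_T^{even}(X^H;\bC)$ to a tuple of polynomials indexed by $X^T$, and evaluates these at $0$. Classes of positive degree are sent to zero, so the image is that of $H^0(X^H;\bC)$.
\end{proof}

\subsection{GKM manifolds}
A \emph{GKM manifold} \cite{GKM} is a closed connected orientable $T$-manifold with vanishing odd rational cohomology and finitely many fixed points, whose weights at each fixed point are pairwise linearly independent. Each weight space at a fixed point, of weight $\lambda$ say, is tangent to a unique invariant sphere $\bP_\lambda$. These spheres are the \emph{edges}, and the isotropy group of such an edge is $\ker\lambda$. For an algebraic action on a projective variety, the edges are the closures of the one-dimensional orbits.

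\subsection{Rational spectra}
Let $\Sp_{K,\bQ}$ be the rationalization of the $\infty$-category of genuine $K$-spectra \cite{LMS}. It is presentable, stable and $\bQ$-linear, and $X\mapsto\Sigma^\infty X_+$ takes homotopy colimits of $K$-spaces to colimits. Suppose that $X$ and $Y$ have the homotopy type of finite $K$-CW complexes. Then every morphism $f:\Sigma^\infty X_+\to\Sigma^\infty Y_+$ in $\Sp_{K,\bQ}$ has a positive integer multiple represented by a $K$-map
$$g:S^W\wedge X_+\to S^W\wedge Y_+$$
for some complex representation $W$. If $f$ is an equivalence, so are its geometric fixed points. In that case all the maps
\begin{equation}\label{geometric}
g^H:S^{W^H}\wedge X^H_+\to S^{W^H}\wedge Y^H_+
\end{equation}
are isomorphisms on rational cohomology.

\section{The classification for toric varieties}
\subsection{Morphisms}
Our first result applies beyond the toric setting.

\begin{proposition}\label{constant}
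Let $X$ and $Y$ be $T$-manifolds with finitely many fixed points. Assume that the weights at each fixed point of $X$ form a basis of $M$. For every morphism $\phi:\Ell_T(X)\to\Ell_T(Y)$ there is a unique linear map $A_\phi:U(X)_\bC\to U(Y)_\bC$ such that
\begin{equation}\label{square}
r_Y\circ\phi=(A_\phi\otimes1)\circ r_X.
\end{equation}
If $H$ is a subtorus or the kernel of a character, then $A_\phi$ maps $U_H(X)_\bC$ into $U_H(Y)_\bC$. If $\phi$ is an isomorphism, then so is $A_\phi$, and it maps $U_H(X)_\bC$ onto $U_H(Y)_\bC$.
\end{proposition}
\begin{proof}
The weights at $v\in X^T$ identify $\cM_T$ with $E^n$, and $\cO(D_v)$ with $\cO_E([0])^{\boxtimes n}$. By the K\"unneth formula, $\Hom(\cO(-D_v),\cO)$ is therefore spanned by the inclusion.

Let $\psi:\Ell_T(X)\to\cO$ be any morphism. For each $v$ we get a scalar $c_v$ with $\psi\iota_v=c_vr_v\iota_v$. Then $\psi-\sum c_vr_v$ vanishes on the images of all the $\iota_v$. By Lemma \ref{fixed}(1) and (2), these images generate $\Ell_T(X)$ on a dense open set. Since $\cO$ is torsion-free, $\psi=\sum c_vr_v$.

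Applying this to the components of $r_Y\phi$ gives $A_\phi$. As $r_X$ and $r_Y$ are generically isomorphisms, $A_\phi$ is unique, and it is invertible if $\phi$ is. The remaining claims follow by taking the fibre of \eqref{square} at the point given by Lemma \ref{fixed}(3).
\end{proof}

Now let $X$ be a good toric variety with fan $\Sigma$. For $\sigma\in\Sigma$, let $T_\sigma$ be the subtorus spanned by $\sigma$, let $X_\sigma$ be the affine chart, and let $V(\sigma)$ be the closure of the orbit $T/T_\sigma$. We identify fixed points with maximal cones. For a closed subgroup $H$, the fixed locus $X^H$ is the union of the orbits indexed by
$$\Sigma_H=\{\sigma\in\Sigma: H\subset T_\sigma\}.$$
By smoothness, $T_\tau\cap T_{\tau'}=T_{\tau\cap\tau'}$ whenever $\tau$ and $\tau'$ are faces of one cone. So each cone of $\Sigma_H$ has a unique minimal face in $\Sigma_H$. Consequently
\begin{equation}\label{components}
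\Sigma_H=\coprod_\tau\{\sigma\in\Sigma:\sigma\supset\tau\},\qquad X^H=\coprod_\tau V(\tau),
\end{equation}
where $\tau$ runs over the minimal elements of $\Sigma_H$. In particular, two fixed points $\sigma,\sigma'$ lie in the same component of $X^H$ if and only if $H\subset T_{\sigma\cap\sigma'}$. Since $X$ is good, every component contains a fixed point, and so $U_H(X)\cong H^0(X^H;\bQ)$.

The next lemma restates the description of $\Ell_T(X)$ as a kernel in \cite[Lemma 3.3]{SS}.

\begin{lemma}\label{image}
The map $r_X$ is injective. Its image consists of the local sections $f$ of $U(X)\otimes\cO$ such that $f|_{\cM_H}$ lies in $U_H(X)\otimes\cO_{\cM_H}$ for every subtorus $H$.
\end{lemma}
\begin{proof}
By the preceding paragraph, the subsheaf in the statement is the kernel of the difference map
$$\delta:U(X)\otimes\cO\to\bigoplus_{\sigma,\sigma'\in X^T}\cO_{\cM_{T_{\sigma\cap\sigma'}}}.$$
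The summand indexed by $\sigma,\sigma'$ has nonzero stalk at $\alpha$ exactly when $\sigma$ and $\sigma'$ lie in the same component of $X^{T(\alpha)}$.

The equivariant cohomology of a smooth toric variety is the ring of piecewise polynomial functions on its fan \cite{BDP}, \cite[Section 12.4]{CLS}. Apply this to each component of $X^{T(\alpha)}$. Restriction to the fixed points then identifies $H_T^*(X^{T(\alpha)};\bC)$ with the tuples of polynomials $(f_\sigma)$ such that $f_\sigma-f_{\sigma'}$ vanishes on $\mathrm{Lie}(T_{\sigma\cap\sigma'})$ for all $\sigma,\sigma'$ in the same component. Since $\cO^{an}_{\mathfrak t,0}$ is flat over $\bC[\mathfrak t]$, formula \eqref{stalk} shows that $r_X$ is an isomorphism onto $\ker\delta$ at every stalk.
\end{proof}

\begin{theorem}\label{hom}
For good toric varieties $X$ and $Y$, the assignment $\phi\mapsto A_\phi$ is compatible with composition. It identifies $\Hom(\Ell_T(X),\Ell_T(Y))$ with the complexification of
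$$\{A:U(X)\to U(Y)\ \text{linear}\ :\ A(U_H(X))\subset U_H(Y)\text{ for all subtori }H\}.$$
\end{theorem}
\begin{proof}
By Proposition \ref{constant} the map is defined, and uniqueness gives compatibility with composition. It is injective because $r_Y$ is. If a complex linear map $A$ respects the subspaces $U_H$, then $A\otimes1$ carries the image of $r_X$ into the image of $r_Y$, by Lemma \ref{image}. This proves surjectivity.
\end{proof}

\subsection{The rational stable homotopy type}
Let $\cP$ be the poset of subtori of $T$. A toric variety $X$ defines a functor
$$H_0(X^\bullet):\cP^{op}\to\mathrm{Vect}_\bQ,\qquad H\mapsto H_0(X^H;\bQ).$$
For good $X$ it is dual to the diagram of subspaces $U_H(X)$ and their inclusions. The proof below uses the presentation of a toric variety as a homotopy colimit of orbits, which goes back to \cite{WZZ}.

\begin{proposition}\label{stable}
If $X$ and $Y$ are good toric varieties and $H_0(X^\bullet)\cong H_0(Y^\bullet)$, then $\Sigma^\infty X_+\simeq\Sigma^\infty Y_+$ in $\Sp_{K,\bQ}$.
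\end{proposition}
\begin{proof}
Each point of $X$ lies in a smallest chart $X_\sigma$. Applying \cite[Theorem A.3.1]{HA} to every fixed locus, we see that $X$ is the homotopy colimit of the $K$-spaces $X_\sigma$. The projections $X_\sigma\to T/T_\sigma$ are equivariant vector bundles, and are compatible with inclusions of cones. Hence
$$\Sigma^\infty X_+\simeq\colim_{\sigma\in\Sigma}\Sigma^\infty(T/T_\sigma)_+.$$

Let $D(\bQ)$ be the derived $\infty$-category of $\bQ$. For $L\in\cP$ let $h_L\in\mathrm{Fun}(\cP^{op},D(\bQ))$ be the linearized representable functor. Its value at $H$ is $\bQ$ if $H\subset L$, and $0$ otherwise. By the universal property of presheaves, there is a colimit-preserving functor
$$G:\mathrm{Fun}(\cP^{op},D(\bQ))\to\Sp_{K,\bQ}$$
with $G(h_L)\simeq\Sigma^\infty(T/L)_+$ naturally in $L$. Thus $\Sigma^\infty X_+\simeq G(C_X)$, where $C_X=\colim_\sigma h_{T_\sigma}$.

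Colimits of functors are computed objectwise, so $C_X(H)$ is the rational chain complex of the nerve of the poset $\Sigma_H$. By \eqref{components}, each component of this poset has a least element, and its components correspond naturally to those of $X^H$. So $C_X$ lies in the heart of the standard t-structure, which is the ordinary category of functors $\cP^{op}\to\mathrm{Vect}_\bQ$, and there it is isomorphic to $H_0(X^\bullet)$. Therefore $\Sigma^\infty X_+\simeq G(H_0(X^\bullet))$. The functor $G$ does not depend on $X$, and the claim follows.
\end{proof}

\begin{theorem}\label{classification}
Conditions $(1)$, $(2)$ and $(3)$ of Theorem \ref{A} are equivalent. For fans with convex support, condition $(2)$ can be checked on subtori of codimension one.
\end{theorem}
\begin{proof}
Theorem \ref{hom} shows that (2) implies (1). Conversely, assume (1). Then $\dim U_H(X)=\dim U_H(Y)$ for all subtori $H$, and the rational vector space in Theorem \ref{hom} has an invertible complex point. The determinant is thus a nonzero polynomial on this space, so there is also an invertible rational point. This gives (2).

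Condition (2) gives an isomorphism $H_0(X^\bullet)\cong H_0(Y^\bullet)$ by duality, so it implies (3) by Proposition \ref{stable}.

Assume (3), and take the maps $g^H$ of \eqref{geometric}. By the Thom isomorphism they induce isomorphisms of graded $H_T^*(\mathrm{pt};\bQ)$-modules
$$\gamma_H:H_T^*(Y^H;\bQ)\to H_T^*(X^H;\bQ).$$
Let $e$ be the product of the nonzero weights of $W^H$. The Thom class of $W^H$ restricts to $e$ times that of $W^T$. As $g^T$ is a restriction of $g^H$, we get
$$e\cdot\gamma_H(f)|_{X^T}=e\cdot\gamma_T(f|_{Y^T})\qquad\text{for }f\in H_T^*(Y^H;\bQ).$$
We can cancel $e$, since $H_T^*(X^T;\bQ)$ is a free module. So the degree zero part of $\gamma_T$ carries $U_H(Y)$ onto $U_H(X)$ for every $H$, and (2) holds.

Finally, suppose that $\Sigma$ has convex support. Any two maximal cones containing a cone $\tau$ are joined by a chain of such cones in which consecutive ones share a facet. To see this, follow a general segment near a point in the relative interior of $\tau$. By \eqref{components}, $U_H(X)$ is then the intersection of the spaces $U_{H'}(X)$ over the codimension one subtori $H'\supset H$. This proves the last claim.
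\end{proof}

\subsection{Orbits and their incidence relations}
\begin{corollary}\label{orbits}
For a good toric variety $X$, the sheaf $\Ell_T(X)$ determines:
\begin{enumerate}
\item the Betti numbers of $X^H$, for every closed subgroup $H$;
\item the number of orbits with proper closure and isotropy group $H$, for every subtorus $H$;
\item for every set $S$ of codimension one subtori, the number of components of the graph $\Gamma_S$ whose vertices are the fixed points and whose edges are the proper invariant curves with isotropy group in $S$.
\end{enumerate}
\end{corollary}
\begin{proof}
Part (1) follows from Theorem \ref{classification} and \eqref{geometric}. Let $H$ be a subtorus of codimension $k$. The components $V(\tau)$ of $X^H$ have dimension at most $k$, with equality exactly when $T_\tau=H$. Every cone with $T_\tau=H$ is minimal in $\Sigma_H$. So the number in (2) is $\dim H^{2k}(X^H;\bQ)$. The number in (3) is $\dim\bigcap_{H\in S}U_H(X)$.
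\end{proof}

\begin{example}\label{cube}
Let $e_1,e_2,e_3$ be the standard cocharacters of $(\bC^*)^3$, with dual basis $x,y,z$. In the fan of $(\bP^1)^3$ consider the cones $\sigma_0=\langle e_1,e_2,e_3\rangle$ and $\sigma=\langle e_1,e_2,-e_3\rangle$. Let $X$ be the blow-up at the fixed points $\sigma_0$ and $\sigma$, and let $Y$ be the blow-up at $\sigma_0$ and $-\sigma$. Opposite cones span the same subtorus. So for every subtorus $H$, the varieties $X$ and $Y$ have equally many orbits with isotropy group $H$.

Let $S$ consist of the kernels of $x$, $y$, $z$ and $x-y$. The GKM graph of each variety is that of a cube with two corners replaced by triangles. Only one side of each triangle belongs to $\Gamma_S$, and it is opposite to the vertex lying on a $z$-edge. In $X$ the two triangles are joined by a $z$-edge, which is therefore a component of $\Gamma_S$ by itself. In $Y$ each vertex of a triangle is joined to one of the six remaining corners, and these span a connected subgraph. So $\Gamma_S$ is connected for $Y$ but not for $X$, and $\Ell_T(X)\not\cong\Ell_T(Y)$.
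\end{example}

\section{Reconstruction for GKM manifolds}
\subsection{The minimal dimension, and spheres}
\begin{proposition}\label{positive}
Let $X$ be an effective GKM manifold of dimension $2n$, and $Y$ a GKM manifold with $\Ell_T(X)\cong\Ell_T(Y)$. For every character $\lambda\neq0$, the manifolds $X$ and $Y$ have equally many edges with isotropy group $\ker\lambda$.
\end{proposition}
\begin{proof}
As $X$ is connected and the action is effective, each tangent representation $T_vX$ is faithful. Its $n$ weights generate $M$, so they form a basis. By Proposition \ref{constant}, the number $\dim U-\dim U_{\ker\lambda}$ is the same for $X$ and $Y$.

In any GKM manifold, at most one weight at a fixed point $v$ lies in $\bZ\lambda$. So the component through $v$ of the fixed locus of $\ker\lambda$ is either $v$ or a single edge. It follows that $\dim U-\dim U_{\ker\lambda}$ counts the edges with character in $\bZ\lambda$. This count for $k\lambda$ vanishes when $k$ is large. By descending induction on $k$, these counts determine the number of edges with character $\pm k\lambda$ for every $k\geq1$.
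\end{proof}

\begin{example}\label{spheres}
Let $x,y,t_3,\ldots,t_n$ be a basis of $M$. Let $W$ and $W'$ be the representations with weights
\begin{align*}
W&:\quad x,\ y,\ t_3,\ldots,t_n,\ 3x+y,\ x-3y,\\
W'&:\quad x,\ y,\ t_3,\ldots,t_n,\ 2x+y,\ 2x-y,\ x+2y,\ x-2y.
\end{align*}
The spheres $S^W$ and $S^{W'}$ are effective GKM manifolds with $n+2$ and $n+4$ edges, and the isotropy groups of all edges are subtori. In both cases the sum of the squares of the weights is $11x^2+11y^2+\sum t_i^2$. By \eqref{retract} and Lemma \ref{thom}, $\Ell_T(S^W)\cong\Ell_T(S^{W'})$.
\end{example}

\subsection{Four projective threefolds}
We now construct four toric varieties for $\widetilde T=(\bC^*)^3$, keeping the notation $e_1,e_2,e_3$ and $x,y,z$. Later we restrict the action to a subtorus. Put
$$u_i=(i,0,1),\qquad v_i=(i,1,1)\qquad(i=-1,0,1),$$
and consider the characters
$$a=x+z,\qquad b=y,\qquad c=x-z,\qquad d=y-z.$$

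Write $[p,q]$ for the star subdivision that inserts the ray $p+q$ in a two-dimensional cone $\langle p,q\rangle$. Start from the four octants of the half-space $z\geq0$, which share the ray $u_0=e_3$. Define fans supported on this half-space by performing the following subdivisions from left to right:
$$
\begin{array}{ll}
\Delta: & [u_0,e_1],\ [u_0,e_2],\ [v_0,-e_1];\\
\Theta_a: & [u_0,-e_1],\ [u_0,e_2],\ [u_0,e_1],\ [v_0,e_1];\\
\Theta_d: & [u_0,e_2],\ [u_0,-e_1],\ [u_0,e_1],\ [v_0,e_1].
\end{array}
$$
In $\Delta$, the two maximal cones containing $\langle u_0,-e_1\rangle$ have third rays $v_{-1}$ and $-e_2$. Those containing $\langle u_1,e_2\rangle$ have third rays $v_0$ and $e_1$. These four cones are distinct, so the following two subdivisions of $\Delta$ commute. Let $\Delta_1$ be the result of $[u_0,-e_1]$, which adds $u_{-1}$. Let $\Delta_2$ be the result of $[u_1,e_2]$, which adds $v_1$. Let $\Delta_{12}$ be the result of both.

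The fans $\Theta_a$ and $\Theta_d$ differ only in the cone over the quadrilateral with vertices $u_{-1},v_0,e_2,-e_1$. It is divided by $\langle u_{-1},e_2\rangle\subset a^\perp$ in $\Theta_a$, and by $\langle v_0,-e_1\rangle\subset d^\perp$ in $\Theta_d$. Here are the sections of these fans by the plane $z=1$, with the $u_i$ in the lower row and the $v_i$ in the upper row.
\begin{center}
\begin{tikzpicture}[scale=0.9]
\begin{scope}
\foreach \i in {-1,0,1} {\draw (\i,-0.8)--(\i,1.8);}
\foreach \j in {0,1} {\draw (-1.8,\j)--(1.8,\j);}
\draw (0,0)--(-1,1); \draw (1,0)--(0,1);
\foreach \i/\j in {-1/0,0/0,1/0,-1/1,0/1,1/1} {\fill (\i,\j) circle (2pt);}
\node at (0,-1.3) {$\Delta_{12}$};
\end{scope}
\begin{scope}[xshift=4.6cm]
\foreach \i in {0,1} {\draw (\i,-0.8)--(\i,1.8);}
\draw (-1.8,0)--(1.8,0); \draw (0,1)--(1.8,1);
\draw (-1,-0.8)--(-1,0)--(0,1)--(1,0);
\draw[ultra thick] (-1,0)--(-1,1.8);
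\foreach \i/\j in {-1/0,0/0,1/0,0/1,1/1} {\fill (\i,\j) circle (2pt);}
\node at (0,-1.3) {$\Theta_a$};
\end{scope}
\begin{scope}[xshift=9.2cm]
\foreach \i in {0,1} {\draw (\i,-0.8)--(\i,1.8);}
\draw (-1.8,0)--(1.8,0); \draw (0,1)--(1.8,1);
\draw (-1,-0.8)--(-1,0)--(0,1)--(1,0);
\draw[ultra thick] (0,1)--(-1.8,1);
\foreach \i/\j in {-1/0,0/0,1/0,0/1,1/1} {\fill (\i,\j) circle (2pt);}
\node at (0,-1.3) {$\Theta_d$};
\end{scope}
\end{tikzpicture}
\end{center}

All these fans restrict to the four quadrants on the plane $z=0$. So we can define toric varieties by the complete fans
$$
\begin{array}{lcl}
Z_1:\ \Delta_1\cup(-\Theta_d),&\qquad&Y_1:\ \Delta_{12}\cup(-\Theta_d),\\
Z_2:\ \Delta_2\cup(-\Theta_a),&&Y_2:\ \Delta_{12}\cup(-\Theta_a).
\end{array}
$$
Each is obtained from $(\bP^1)^3$ by successively blowing up invariant curves, so it is smooth and projective. They are related by two blow-ups and a flop,
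$$Z_1\longleftarrow Y_1\dashrightarrow Y_2\longrightarrow Z_2.$$
These maps restrict to $\widetilde T$-equivariant isomorphisms
\begin{equation}\label{complements}
\begin{aligned}
Y_1\smallsetminus(\bP_c\times\bP_d)&\cong Z_1\smallsetminus\bP_c,\\
Y_2\smallsetminus(\bP_a\times\bP_b)&\cong Z_2\smallsetminus\bP_b,\\
Y_1\smallsetminus\bP_d&\cong Y_2\smallsetminus\bP_a.
\end{aligned}
\end{equation}
In the first line the subvarieties removed are $V(v_1)$ and $V(\langle u_1,e_2\rangle)$. In the second they are $V(u_{-1})$ and $V(\langle u_0,-e_1\rangle)$. In the third they are the flopping curves. The proof of the next lemma justifies the names we have given them.

\begin{lemma}\label{retracts}
Each of the six subvarieties removed in \eqref{complements} is an equivariant retract of the threefold containing it.
\end{lemma}
\begin{proof}
If the plane $\lambda^\perp$ is a union of cones of a complete fan, then every cone lies on one side of it. In that case $\lambda$ extends to an equivariant morphism to $\bP_\lambda$. In the fans listed below, the half-plane $\lambda^\perp\cap\{z\geq0\}$ is the union of the cones spanned by consecutive rays of the given chain. A ray in parentheses is omitted if it does not belong to the fan.
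$$
\begin{array}{c|l|l}
\lambda&\text{chain}&\text{fans}\\ \hline
a&-e_2,\ u_{-1},\ (v_{-1}),\ e_2&\Delta_{12},\ \Theta_a\\
b&-e_1,\ (u_{-1}),\ u_0,\ u_1,\ e_1&\text{all}\\
c&-e_2,\ u_1,\ (v_1),\ e_2&\text{all}\\
d&-e_1,\ (v_{-1}),\ v_0,\ v_1,\ e_1&\Delta_{12},\ \Theta_d
\end{array}
$$
We obtain morphisms
$$Z_1\to\bP_c,\qquad Y_1\to\bP_c\times\bP_d,\qquad Y_2\to\bP_a\times\bP_b,\qquad Z_2\to\bP_b.$$
Each curve named $\bP_\lambda$ in \eqref{complements} corresponds to a two-dimensional cone in $\lambda^\perp$. As $\lambda$ is primitive, the curve maps isomorphically to $\bP_\lambda$.

The characters $c,d$ form a basis of the lattice $v_1^\perp$. They send the four rays $e_1,e_2,v_0,u_1$ adjacent to $v_1$ to $(1,0),(0,1),(-1,0),(0,-1)$. So $V(v_1)\to\bP_c\times\bP_d$ is an isomorphism. Likewise $a,b$ form a basis of $u_{-1}^\perp$, and send the adjacent rays $u_0,v_{-1},-e_1,-e_2$ to the same four vectors. So $V(u_{-1})\to\bP_a\times\bP_b$ is an isomorphism.
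\end{proof}

\subsection{Restriction to a subtorus}
Let $T_0=\{(s,t,s^4t^2)\}\subset\widetilde T$ be the kernel of $\kappa=4x+2y-z$. It is chosen because of the identity
$$a^2+b^2-c^2-d^2=z\,\kappa.$$
On $T_0$ our four characters become
\begin{equation}\label{restricted}
a=5x+2y,\qquad b=y,\qquad c=-3x-2y,\qquad d=-4x-y.
\end{equation}
They are primitive and pairwise independent, and satisfy $a^2+b^2=c^2+d^2$.

\begin{lemma}\label{gkm}
The varieties $Z_1$ and $Z_2$ are effective GKM manifolds for $T_0$. The variety $Z_1$ has one more edge with isotropy group $\ker(b|_{T_0})$ than $Z_2$.
\end{lemma}
\begin{proof}
The action is effective, and the odd cohomology of a smooth projective toric variety vanishes. Two of the $\widetilde T$-weights at a fixed point span $\rho^\perp$ for some ray $\rho$. They become dependent on $T_0$ only if $\kappa(\rho)=0$. But $\kappa(\pm e_1)=\pm4$, $\kappa(\pm e_2)=\pm2$, and $\kappa$ is odd on each $\pm u_i$ and $\pm v_i$. So in every affine chart the three $T_0$-weights are pairwise independent. Hence the action is GKM, with the same fixed points as $\widetilde T$, and its edges are the $\widetilde T$-invariant curves.

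Let $\nu$ count the one-dimensional $\widetilde T$-orbits whose character restricts to $\pm b$ on $T_0$. By \eqref{complements} and \eqref{restricted},
$$\nu(Y_1)=\nu(Z_1),\qquad\nu(Y_2)-2=\nu(Z_2)-1,\qquad\nu(Y_1)=\nu(Y_2).$$
So $\nu(Z_1)=\nu(Z_2)+1$.
\end{proof}

\begin{theorem}\label{negative}
Let $m>n\geq2$. There are smooth projective varieties $X_1$ and $X_2$ of dimension $m$, with effective algebraic GKM actions of a torus $T$ of rank $n$, such that $\Ell_T(X_1)\cong\Ell_T(X_2)$ and some subtorus is the isotropy group of more edges in $X_1$ than in $X_2$.
\end{theorem}
\begin{proof}
Let $T=T_0\times(\bC^*)^{n-2}$ act on the four threefolds through $T_0$. Choose pairwise independent characters $\mu_1,\ldots,\mu_{m-3}$ of $T$, none proportional to a weight of $Z_1$ or $Z_2$. Since $m-3\geq n-2$, we can take the first $n-2$ of them to be the coordinates of the second factor. Put
$$B=\prod_j\bP_{\mu_j},\qquad X_i=Z_i\times B.$$
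By Lemma \ref{gkm} these are effective GKM manifolds, and $X_1$ has $2^{m-3}$ more edges with isotropy group $\ker b$ than $X_2$.

Consider the Grothendieck group of coherent sheaves on $\cM_T$ with respect to direct sums only. It is a ring under tensor product. By the Krull--Schmidt theorem for coherent sheaves on a projective variety \cite{Ati}, two sheaves with the same class are isomorphic. Let $\ell_\lambda$ be the class of $\cL_\lambda$, and put $\beta=\prod_j(1+\ell_{\mu_j})$. For each of our threefolds $Z$, let $[Z]$ be the class of $\Ell_T(Z\times B)$.

For compact $X$, the space $X/A$ in \eqref{retract} is the one-point compactification of $X\smallsetminus A$. Multiply \eqref{complements} by $B$, and apply \eqref{retract} together with Lemmas \ref{retracts} and \ref{thom}(2). This gives
\begin{align*}
[Y_1]-(1+\ell_c)(1+\ell_d)\beta&=[Z_1]-(1+\ell_c)\beta,\\
[Y_2]-(1+\ell_a)(1+\ell_b)\beta&=[Z_2]-(1+\ell_b)\beta,\\
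[Y_1]-(1+\ell_d)\beta&=[Y_2]-(1+\ell_a)\beta.
\end{align*}
Eliminating $[Y_1]$ and $[Y_2]$, we find
$$[Z_1]-[Z_2]=(\ell_a\ell_b-\ell_c\ell_d)\beta.$$
Since $a^2+b^2=c^2+d^2$ on $T$, Lemma \ref{thom}(3) gives $\cL_a\otimes\cL_b\cong\cL_c\otimes\cL_d$. Hence $[Z_1]=[Z_2]$, and $\Ell_T(X_1)\cong\Ell_T(X_2)$.
\end{proof}

\section{Equivariant elliptic cohomology and crepant resolutions}
In \cite[Section 5]{SS}, elliptic cohomology is used to distinguish two toric crepant resolutions of an abelian quotient singularity. The authors ask whether it always does so. Theorem \ref{A} turns this into linear algebra, and the answer is no.

Let $G$ be the group of diagonal matrices in $SL_3(\bC)$ whose entries are fifth roots of unity. The fan of $\bC^3/G$ is the cone over the triangle $\Pi$ with vertices $(0,0)$, $(5,0)$, $(0,5)$, placed at height one. A unimodular triangulation $\cT$ of $\Pi$ defines a crepant resolution $X_\cT$. This is a good toric variety whose fan has convex support.

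\begin{proposition}\label{crepant}
There are distinct unimodular triangulations $\cT$ and $\cT'$ of $\Pi$ with $\Ell_T(X_\cT)\cong\Ell_T(X_{\cT'})$.
\end{proposition}
\begin{proof}
The integer grid cuts $\Pi$ into ten unit squares and five unimodular triangles. Consider the lines
$$l_1:x+y=2,\quad l_2:x-y=1,\quad l_3:x+y=4,\quad l_4:x-y=-1,$$
indexed modulo $4$. Each point $l_i\cap l_{i+1}$ is the centre of one of the squares, which we call $S_i$. Divide $S_i$ along $l_i$ in $\cT$, and along $l_{i+1}$ in $\cT'$. Divide the other six squares in the same way in both triangulations, using $l_3$ for the two that it crosses. In each triangulation, exactly one primitive segment of $l_i\cap\Pi$ then fails to be an edge.

Let $C_2\to C_1\xrightarrow{\partial}C_0$ be the rational simplicial chain complex of $(\Pi,\partial\Pi)$ for $\cT$. Then $C_2=U(X_\cT)$, and $C_0$ has a basis of interior lattice points. Also $C_1=\bigoplus_lC_l$, where $C_l$ is spanned by the interior edges on the line $l$. Since $\Pi$ is a disc,
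$$U(X_\cT)/\text{constants}\cong\ker\partial.$$
If $H$ is the subtorus spanned by the cone over $l$, then $U_H(X_\cT)$ is the preimage of the cycles with zero component in $C_l$. For the remaining codimension one subtorus, $U_H=U$. The same description holds for $\cT'$, with spaces $C'_l$ and the same $C_0$.

If $l$ is not one of the $l_i$, then $C_l=C'_l$. The segment $l_i\cap\Pi$ is a path between two boundary lattice points, and one of its edges is missing. So $\partial$ maps both $C_{l_i}$ and $C'_{l_i}$ isomorphically onto the span of the interior lattice points on $l_i$. We therefore have isomorphisms $C_l\cong C'_l$ for all $l$, commuting with $\partial$. They induce an isomorphism between the spaces of cycles. Lift it to an isomorphism $U(X_\cT)\to U(X_{\cT'})$ preserving the constants. This lift matches the subspaces $U_H$ for all subtori $H$ of codimension one, so Theorem \ref{classification} applies.
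\end{proof}

\begin{thebibliography}{WZ\v{Z}99}

\bibitem[And03]{Ando}
M.~Ando, \emph{The sigma orientation for analytic circle-equivariant elliptic cohomology}, Geom. Topol. \textbf{7} (2003), 91--153.

\bibitem[Ati56]{Ati}
M.~F.~Atiyah, \emph{On the Krull--Schmidt theorem with application to sheaves}, Bull. Soc. Math. France \textbf{84} (1956), 307--317.

\bibitem[BDP90]{BDP}
E.~Bifet, C.~De Concini and C.~Procesi, \emph{Cohomology of regular embeddings}, Adv. Math. \textbf{82} (1990), 1--34.

\bibitem[BK26]{BK}
E.~Bouaziz and A.~A.~Khan, \emph{Equivariant elliptic cohomology via loop spaces}, arXiv:2611.05707.

\bibitem[CLS11]{CLS}
D.~Cox, J.~Little and H.~Schenck, \emph{Toric varieties}, Grad. Stud. Math. 124, Amer. Math. Soc., 2011.

\bibitem[Gan14]{Gan}
N.~Ganter, \emph{The elliptic Weyl character formula}, Compos. Math. \textbf{150} (2014), 1196--1234.

\bibitem[GKM98]{GKM}
M.~Goresky, R.~Kottwitz and R.~MacPherson, \emph{Equivariant cohomology, Koszul duality, and the localization theorem}, Invent. Math. \textbf{131} (1998), 25--83.

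\bibitem[Gro07]{Gro}
I.~Grojnowski, \emph{Delocalised equivariant elliptic cohomology}, in: Elliptic cohomology, London Math. Soc. Lecture Note Ser. 342, 2007, 114--121.

\bibitem[LMS86]{LMS}
L.~G.~Lewis, J.~P.~May and M.~Steinberger, \emph{Equivariant stable homotopy theory}, Lecture Notes in Math. 1213, Springer, 1986.

\bibitem[Lur17]{HA}
J.~Lurie, \emph{Higher algebra}, 2017.

\bibitem[Mum70]{Mum}
D.~Mumford, \emph{Abelian varieties}, Oxford University Press, 1970.

\bibitem[Ros03]{Rosu}
I.~Rosu, \emph{Equivariant K-theory and equivariant cohomology}, with an appendix by A.~Knutson and I.~Rosu, Math. Z. \textbf{243} (2003), 423--448.

\bibitem[SS22]{SS}
S.~Scherotzke and N.~Sibilla, \emph{Equivariant elliptic cohomology, toric varieties, and derived equivalences}, arXiv:2210.10862.

\bibitem[ST23]{ST}
N.~Sibilla and P.~Tomasini, \emph{Equivariant elliptic cohomology and mapping stacks}, arXiv:2303.10146.

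\bibitem[WZ\v{Z}99]{WZZ}
V.~Welker, G.~M.~Ziegler and R.~T.~\v{Z}ivaljevi\'c, \emph{Homotopy colimits: comparison lemmas for combinatorial applications}, J. Reine Angew. Math. \textbf{509} (1999), 117--149.

\end{thebibliography}

\end{document}
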